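\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf A Leonard theorem for the bivariate\\ Tratnik and Griffiths polynomials}
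\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bivariate orthogonal polynomials on a triangular product grid of size $N\geq7$ which obey two nine-term recurrence relations and two nine-point difference equations, with each eigenvalue depending on a single index, are classified. Every such family consists of Tratnik or Griffiths polynomials of $q$-Racah type, or is a limit of these. No form is prescribed for the grid points, the eigenvalues or the coefficients, and the cases $q=\pm1$ are included. For $q\neq\pm1$, only the Tratnik families and their limits are mutually orthogonal. Hence the Griffiths polynomials of Racah type have no mutually orthogonal $q$-deformation in this class.

\medskip
\noindent\textbf{MSC2020 database:} 33D50; 33C50; 33C80; 05E30
\end{abstract}

\tableofcontents

\section{Introduction}
Leonard's theorem \cite{Leo,BI,Ter} explains why the finite part of the ($q$-)Askey scheme is complete. A finite family of orthogonal polynomials which also obeys a three-term difference equation consists of $q$-Racah polynomials or is a limit of them. The grid, the eigenvalues and the parameter $q$ all come out of the theorem.
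\textbf{This paper proves the corresponding theorem in two variables, for the type of bispectrality that the bivariate Tratnik and Griffiths polynomials possess.}

Two constructions of such polynomials are known. Nested products of two univariate polynomials were introduced by Tratnik \cite{Trat} and by Gasper and Rahman \cite{GR}, and were shown to be bispectral in \cite{GI,Iliev}. Sums of products of three univariate polynomials, which generalize the polynomials of Griffiths \cite{Griff}, were found in the Racah case in \cite{icosi,GriffithR}. Their $q$-Racah version is due to Cramp\'e, Frappat, Gaboriaud and Ragoucy \cite{CFGR}. That version is only biorthogonal, although its limit at $q=1$ is orthogonal. The authors of \cite{CFGR} therefore ask whether another construction, perhaps with more parameters and a new underlying algebra, gives orthogonal polynomials. They also ask for a multivariate Leonard theorem. The latter question is central to the theory of multivariate $P$- and $Q$-polynomial association schemes \cite{BCPVZ,BKZZ}.

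Earlier work in this direction fixes the lattice or constructs examples. Iliev and Xu \cite{IX} characterize the second order difference equations on uniform lattices with orthogonal polynomial solutions, and $q$-linear lattices are studied in \cite{Area}. Iliev and Terwilliger \cite{IT} define Leonard pairs of higher rank. Cramp\'e and Zaimi \cite{CZ} construct factorized examples of rank two with seven-point relations, and further bivariate functions of $q$-Racah type appear in \cite{BC}.

In this paper, we take the shape of the four bispectral relations of \cite{CFGR} as a definition and solve the classification problem that results (Theorem \ref{thm:main}). There are four families at the top, two of Tratnik type and two of Griffiths type, and every solution is a limit of them. Within this class, this gives the Leonard theorem and answers the question on orthogonality in the negative (Corollaries \ref{cor:orth} and \ref{cor:nogo}). We also determine all the nine-point operators which commute with the first difference operator (Theorem \ref{thm:heun}). Up to that operator itself, they are the algebraic Heun operators \cite{GVZ} of a Leonard pair.

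Several univariate tools enter the proof. The split basis, the tridiagonal relations and the argument of Proposition \ref{prop:grid} are adapted from Terwilliger \cite{Ter}. We use a theorem of Nomura and Terwilliger \cite{NT}. The $q$-commutator which appears in the answer is familiar from Leonard triples \cite{Huang} and from the Askey--Wilson algebra. The existence of the four top families is quoted from \cite{CFGR}.

The paper is organized as follows. Section \ref{sec:def} defines bispectral families, recalls the known ones and states the theorem. Section \ref{sec:K} determines the grid and the first difference equation. Section \ref{sec:Z} reduces the second difference equation to six constants. Section \ref{sec:class} finds these constants and completes the proof. Section \ref{sec:out} describes what lies outside the theorem. Elementary facts on recurrent sequences are gathered in Appendix \ref{app:rec}, and four identities are checked in Appendix \ref{app:id}.

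\section{Bispectral families on the triangle}\label{sec:def}
\subsection{Definition}
Fix an integer $N\geq7$. Let $\Delta=\{(x,y)\in\ZZ_{\geq0}^2: x+y\leq N\}$, and let $\cV$ be the space of complex functions on $\Delta$. Let $(\theta_x)_{x=0}^N$ and $(\eta_y)_{y=0}^N$ be two injective complex sequences, and let $X$ and $Y$ be the multiplications by $\theta_x$ and $\eta_y$. The Newton polynomials
\begin{equation}
\ph_{a,b}=\prod_{i=0}^{a-1}(X-\theta_i)\prod_{j=0}^{b-1}(Y-\eta_j),\qquad (a,b)\in\Delta,
\end{equation}
are supported on $\{x\geq a,\ y\geq b\}$ and do not vanish at $(a,b)$. They form a basis of $\cV$. Thus $\cV$ is identified with the polynomials in $X,Y$ of total degree at most $N$.

An operator on $\cV$ is \textit{nine-point} if its entry between $(x,y)$ and $(x',y')$ vanishes unless $|x-x'|\leq1$ and $|y-y'|\leq1$. If a nine-point operator $S$ does not raise the degree, then looking at supports gives
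\begin{equation}\label{eq:supp}
S\ph_{a,b}\in\spn\{\ph_{a',b'}:\ a'\geq a-1,\ b'\geq b-1,\ a'+b'\leq a+b\}.
\end{equation}

A weight $\rho:\Delta\to\CC$ is \textit{regular} if it is quasi-definite on every column and every row of the grid. For the column $x$, this means that there are monic orthogonal polynomials in $Y$ of degrees $0,\dots,N-x$ with nonzero norms. A regular weight vanishes nowhere. Every positive weight on a real grid is regular. We write $\langle f,g\rangle=\sum_\Delta\rho fg$, and $S^\dagger$ for the adjoint of $S$ with respect to this bilinear form. The adjoint of a nine-point operator is nine-point.

\begin{defi}\label{def:fam}
A \textit{bispectral family} is a basis $(P_{n,k})_{0\leq k\leq n\leq N}$ of $\cV$ with the following properties.
\begin{itemize}
\item[(O)] $P_{n,k}$ has degree $n$ and is orthogonal to all polynomials of lower degree, for one regular weight $\rho$.
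\item[(R)] $XP_{n,k}$ and $YP_{n,k}$ are linear combinations of the $P_{n+i,k+j}$ with $i,j\in\{0,\pm1\}$.
\item[(D)] There are nine-point operators $K,L$ and injective sequences $(\alpha_n)_{n=0}^N$, $(\xi_k)_{k=0}^N$ such that $KP_{n,k}=\alpha_nP_{n,k}$ and $LP_{n,k}=\xi_kP_{n,k}$.
\end{itemize}
\end{defi}
Condition (O) is orthogonality in the usual multivariate sense: polynomials of equal degree need not be orthogonal to each other. No coefficient in (R) or (D) is required to be nonzero.

The spaces $\cH_n=\spn\{P_{n,0},\dots,P_{n,n}\}$ are mutually orthogonal, so $K^\dagger=K$. Taking leading forms identifies $\cH_n$ with the homogeneous polynomials of degree $n$. The dual basis $(P^\dagger_{n,k})$ is again a bispectral family, with operators $K$ and $L^\dagger$.

We identify families which differ by rescalings of the $P_{n,k}$ or by affine transformations of $\theta,\eta,\alpha,\xi$. A family is a \textit{limit} of a sequence of families if, for suitable representatives, the values $P_{n,k}(x,y)$ and these four sequences converge. Since
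\begin{equation}\label{eq:trace}
\xi_n=\tr (L|_{\cH_n})-\tr (L|_{\cH_{n-1}})
\end{equation}
and the joint spectrum of $K,L$ is simple, it is enough that $\theta,\eta,\alpha,K$ and $L$ converge.

\subsection{Tratnik and Griffiths polynomials of $q$-Racah type}\label{ssec:known}
We use the $q$-Racah polynomials in the normalization of \cite{CFGR}:
\begin{gather*}
\fp_n(x;a,b,c;M)=\Omega(n;a,b,c;M)\,
{}_4\phi_3\!\left(\genfrac{}{}{0pt}{}{q^{-n},\,bcq^{n+1},\,q^{-x},\,abq^{x+1}}{qb,\ abcq^{M+2},\ q^{-M}}\,\middle|\,q;q\right),\\
\Omega(n;a,b,c;M)=\frac{(q^{M-n+1};q)_n}{(q;q)_n}\,
\frac{(1-bcq^{2n+1})(qb;q)_n(abcq^{M+2};q)_n(qa;q)_{M-n}}{(qb)^{n-M/2}(bcq^{n+1};q)_{M+1}(qc;q)_n},
\end{gather*}
with $\fp_n=0$ for $n>M$. Let $q,c_0,\dots,c_4$ be generic subject to $q^{2N+3}c_0c_1c_2c_3c_4=1$, with square roots obeying the same relation. Put
\begin{align}
\cT_{i,j}(x,y)&=\fp_i(x;c_4,c_2,c_3;N-j)\,\fp_j(y;c_3,c_0,c_1;N-x),\qquad T_{n,k}=\cT_{N-n,k}/\cT_{N,0},\\
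G_{n,k}&=\sum_{a=0}^n(-1)^aq^{\binom{a+1}2}\Big(\frac{c_0c_1c_4}{c_3}\Big)^{a/2}\,\fp_k(a;c_1,c_0,c_4;n)\,T_{n,a}.\label{eq:G}
\end{align}
The $T_{n,k}$ are the Tratnik polynomials. By Theorem 5.2 and relation (5.3) of \cite{CFGR}, $G_{n,k}$ is the Griffiths polynomial $\mathcal G_{N-n,k}(x,y;c_1,c_2,c_3,c_4;N)$, up to a factor depending on $(n,k)$ and a factor depending on $(x,y)$.

Write $\lambda(x;c)=q^{-x}+cq^{x+1}$. Sections 3 and 5 of \cite{CFGR} show that $T$ and $G$ are bases satisfying (R) and (D), with
\begin{equation}\label{eq:spectra}
\theta_x=\lambda(x;c_2c_4),\quad \eta_y=\lambda(y;c_0c_3),\quad \alpha_n=\lambda(N-n;c_2c_3),\quad
\xi_k=\begin{cases}\lambda(k;c_0c_1)&\text{for }T,\\ \lambda(k;c_0c_4)&\text{for }G.\end{cases}
\end{equation}
They also show that $T_{n,k}$ has degree $n$, that $\cT_{N,0}$ depends only on $x$, and that the $T_{n,k}$ are mutually orthogonal. Their weight is the one of \cite[Proposition 3.3]{CFGR} multiplied by $\cT_{N,0}^2$. It is proportional to $\Omega(y;c_1,c_0,c_3;N-x)$ on the column $x$ and to $\Omega(x;c_1,c_4,c_2;N-y)$ on the row $y$. These are $q$-Racah weights, so the weight is regular. By \eqref{eq:G}, the family $G$ satisfies (O) for the same weight. Hence $T$ and $G$ are bispectral families.

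This weight carries two more families. The family $T'$ is obtained from $T$ by the exchange $x\leftrightarrow y$, $c_2\leftrightarrow c_3$, $c_0\leftrightarrow c_4$. The dual basis $G^\dagger$ is the Griffiths family with $q$ and all the $c_i$ inverted \cite[Section 5.2]{CFGR}.

\subsection{The classification theorem}
\begin{theo}[\textbf{Bivariate Leonard theorem}]\label{thm:main}
For $N\geq7$, every bispectral family is one of the families $T$, $T'$, $G$, $G^\dagger$ of $q$-Racah type, or a limit of such families.
\end{theo}
Conversely, the relations in Definition \ref{def:fam} pass to the limit. A limit of these families is therefore bispectral, provided that it is a basis, that its four sequences are injective and that the weights tend to a regular weight.

From now on, a bispectral family is fixed. Every statement has a mirror statement, obtained by exchanging $X$ and $Y$.

\section{The grid and the first difference equation}\label{sec:K}
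\subsection{The grid}
Given $\beta=q+q^{-1}$, put $B=\beta+1$ and $\partial s_n=s_{n+3}-Bs_{n+2}+Bs_{n+1}-s_n$. A sequence is \textit{recurrent} if $\partial s=0$. The recurrent sequences on $\ZZ$ form a space $\cR$ of dimension three. We also write $\nabla s_n=s_n-s_{n-1}$.

\begin{prop}\label{prop:grid}
There is $\beta\neq-1$ for which $\theta$, $\eta$ and $\alpha$ are recurrent.
\end{prop}
\begin{proof}
Choose a polynomial $F(z)=\sum F_iz^i$ of degree at most $N$ such that
\begin{equation}\label{eq:F}
F(\theta_x)-F(\theta_{x+1})=\theta_x\theta_{x+1}(\theta_x-\theta_{x+1}),\qquad 0\leq x<N.
\end{equation}
Comparing entries gives $X^2KX-XKX^2=[F(X),K]$. Apply this to the constant $1$. The left side has degree at most $3$ and $\alpha$ is injective, so $\deg F\leq3$. Next apply it to $X^n$ for $n\leq N-3$. The leading terms give $\alpha_{n+1}-\alpha_{n+2}=F_3(\alpha_n-\alpha_{n+3})$. So $F_3\neq0$, and $\alpha$ is recurrent with $B=1/F_3$.

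Dividing \eqref{eq:F} by $F_3(\theta_x-\theta_{x+1})$ gives
$\theta_x^2-\beta\theta_x\theta_{x+1}+\theta_{x+1}^2=\gamma(\theta_x+\theta_{x+1})+\delta$
with constants $\gamma,\delta$. Thus $\theta_{x-1}$ and $\theta_{x+1}$ are the two roots of one quadratic equation, and their sum is $\beta\theta_x+\gamma$. Hence $\theta$ is recurrent. The same holds for $\eta$, with the same $\beta$ because $\alpha$ determines it.
\end{proof}
We extend these sequences to $\ZZ$. Then $\ph_{a,b}$ is defined for all $a,b\geq0$, and it vanishes on the grid when $a+b>N$. Since $\alpha$ is injective, either $q=\pm1$ or $q^m\neq1$ for $1\leq m\leq N$. So the facts (A1)--(A4) of Appendix \ref{app:rec} apply.

\subsection{Parameter arrays}
To treat all values of $q$ together, we use the ring $R=\CC[t]/(t^2-\beta t+1)$ with the conjugation $\bar t=t^{-1}$. The \textit{symbol} of $s\in\cR$ is
\begin{equation}
\hat s=(s_1-s_0)\,t-(s_0-s_{-1})\in R.
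\end{equation}
It determines $s$ up to an additive constant, and shifting the index by one multiplies it by $t$. Let $W\in\cR$ be given by $W_{N+1}=W_{N+2}=0$ and $W_N=1$, so that $t^{N+1}\hat W=1$. We use the shifted symbols
\[
\bth=t^{-1}\hat\theta,\quad \bet=t^{-1}\hat\eta,\quad \bal=t^{N+1}\hat\alpha,\quad \bU=t^{N+1}\hat U,\quad \bV=t^{N+1}\hat V.
\]

\begin{defi}
A \textit{proper array} consists of numbers $\beta$ and $\tau\neq0$ and of sequences $\theta,\eta,\alpha,\mu,\nu,U,V,\zeta,\zeta'$ in $\cR$, such that $\mu_0=\nu_0=\zeta_0=\zeta'_0=U_{N+1}=V_{N+1}=0$ and
\begin{gather}
\tau\hat\mu=\bV\bth,\qquad \tau\hat\nu=\bU\bet,\qquad \tau\bal=\bU\bV,\label{eq:arr1}\\
\tau\hat\zeta=-t^{-N-1}\bU\,\overline{\bth},\qquad \tau\hat\zeta'=-t^{-N-1}\bV\,\overline{\bet}.\label{eq:arr2}
\end{gather}
An \textit{array} is a limit of proper arrays, in which $\beta$ may vary and $\tau$ may tend to $0$.
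\end{defi}
The free data of a proper array are $\beta,\tau,\bth,\bet,\bU,\bV$ and the constants $\theta_0,\eta_0,\alpha_0$. By continuity, every array satisfies
\begin{equation}\label{eq:zz}
\hat\zeta'\,\overline{\hat\zeta}=\hat\mu\,\overline{\hat\nu}.
\end{equation}
The next lemma is proved in Appendix \ref{app:id}.
\begin{lemm}\label{lem:id}
For every array and all integers $a,b$, with $n=a+b$ and $j=N+1-b$,
\begin{subequations}
\begin{align}
U_n\nabla\mu_{a+1}-(\theta_a-\theta_j)\nabla\alpha_n&=-V_n\nabla\zeta_b,\label{eq:P1}\\
(\theta_a-\theta_j)U_{n-1}-(\theta_{a-1}-\theta_j)U_n&=-\tau W_n\nabla\zeta_b,\label{eq:P2}\\
\tau W_n\nabla\mu_{a+1}+(\theta_a-\theta_j)V_{n-1}&=(\theta_a-\theta_{j+1})V_n,\label{eq:P3}\\
(\theta_a-\theta_j)W_{n-1}&=(\theta_{a-1}-\theta_{j+1})W_n.\label{eq:P4}
\end{align}
\end{subequations}
\end{lemm}

\subsection{Split form of the first difference operator}
Throughout, $n=a+b$. The operator $K$ multiplies leading forms of degree $n$ by $\alpha_n$. So \eqref{eq:supp} gives
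\begin{equation}\label{eq:split}
K\ph_{a,b}=\alpha_n\ph_{a,b}+u_{a,b}\ph_{a-1,b}+v_{a,b}\ph_{a,b-1}+w_{a,b}\ph_{a-1,b-1},
\end{equation}
where $u_{0,b}=w_{0,b}=v_{a,0}=w_{a,0}=0$. Let $\pi_b\in\cV$ be the monic orthogonal polynomial of degree $b$ in $Y$ on each column $x\leq N-b$, and zero on the other columns. Put $\cV_b=\CC[X]\pi_b$. Then $\cV$ is the orthogonal sum of the $\cV_b$.

\begin{lemm}\label{lem:irr}
Each $\cV_b$ is invariant and irreducible under $X$ and $K$. For $(a,b)\in\Delta$, one has $u_{a,b}\neq0$ if $a\geq1$, and $v_{a,b}\neq0$ if $b\geq1$.
\end{lemm}
\begin{proof}
The space $\cV_0+\dots+\cV_b$ is spanned by the $\ph_{a,b'}$ with $b'\leq b$, so it is invariant under $K$. As $K$ is symmetric, $\cV_b$ is invariant too. Reading \eqref{eq:split} modulo the previous spaces gives
\begin{equation}\label{eq:Kb}
K(\ph_{a,0}\pi_b)=(\alpha_n\ph_{a,0}+u_{a,b}\ph_{a-1,0})\,\pi_b,\qquad 0\leq a\leq N-b.
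\end{equation}
The eigenlines of $X$ in $\cV_b$ are orthogonal and not isotropic. An invariant subspace is a sum of such lines, and the remaining lines span an invariant complement. The vector $\pi_b$ belongs to the simple eigenvalue $\alpha_b$ of $K$ on $\cV_b$, so it lies in one of these two subspaces. It is cyclic for $X$, so the other subspace is zero. Finally, if $u_{a,b}=0$ with $a\geq 1$, the $\ph_{a',0}\pi_b$ with $a'\geq a$ span a proper invariant subspace. The statement on $v$ is the mirror statement.
\end{proof}

\begin{theo}\label{thm:K}
There is an array, with the sequences $\theta,\eta,\alpha$ of the family, such that
\begin{equation}\label{eq:K}
K\ph_{a,b}=\alpha_n\ph_{a,b}+\mu_aU_n\,\ph_{a-1,b}+\nu_bV_n\,\ph_{a,b-1}+\tau\mu_a\nu_bW_n\,\ph_{a-1,b-1}.
\end{equation}
The numbers $\mu_i,\nu_i,U_i,V_i$ are nonzero for $1\leq i\leq N$.
\end{theo}
\begin{proof}
\textit{Step 1: linear relations.} Put $u=v=w=0$ for $n=N+1$, and $w=0$ for $n=N+2$. Then \eqref{eq:split} holds for all $a,b\geq0$, whatever the remaining coefficients are. Apply the tridiagonal relation \eqref{eq:TD} for the pair $(X,K)$ to $\ph_{a,b}$, and expand it by \eqref{eq:newton}. With $\partial$ acting on $a$, the result is
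\begin{equation}\label{eq:lin}
\partial(u_{a,b}-\alpha_n\theta_{a-1})\,\ph_{a+2,b}+(\partial v_{a,b})\,X\ph_{a+2,b-1}+\partial(w_{a,b}-v_{a,b}\theta_{a-1})\,\ph_{a+2,b-1}=0.
\end{equation}
Hence $u_{a,b}-\alpha_n\theta_{a-1}$ and $v_{a,b}$ are recurrent in $a$ on the triangle $n\leq N+1$. Together with the mirror statement, this shows that $v_{a,b}-\alpha_n\eta_{b-1}$ is recurrent in each variable on that triangle. Such a function is determined by its values for $a,b\leq2$. Therefore
\begin{equation}\label{eq:ext}
v_{a,b}=\alpha_n\eta_{b-1}+\sum_i r^{(i)}_as^{(i)}_b,\qquad r^{(i)},s^{(i)}\in\cR,
\end{equation}
and we extend $v$ to $\ZZ^2$ by this formula.

Write $v(n,b)=v_{n-b,b}$. This is recurrent in $n$. By (A2) and (A3), it is recurrent in $b$ for a given $n$ if and only if $t^{1-n}\sum_i\overline{\hat r^{(i)}}\,\hat s^{(i)}=0$. That condition does not depend on $n$. It holds for $n=N+1$, because $v(N+1,b)$ has $N+2$ consecutive zeros and so vanishes identically by (A3). Thus $v(n,b)$ is recurrent in both variables, and it vanishes for $b=0$ and for $n=N+1$.

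\textit{Step 2: factorization of $u$ and $v$.} By (R), relation \eqref{eq:TD} also holds for the pair $(K,X)$. Apply it to $\ph_{N-3,3}$ and take the coefficient of $\ph_{N-2,0}$. Three factors $K$ must act through $v$, and $X$ must raise $a$. This gives
\[
v(N,3)\big[-Bv(N,2)v(N-1,1)+Bv(N-1,2)v(N-1,1)-v(N-1,2)v(N-2,1)\big]=0.
\]
Here $v(N,3)\neq0$, $B\neq0$ and $v(N-2,1)=Bv(N-1,1)-Bv(N,1)$. It follows that
$v(N,2)v(N-1,1)=v(N-1,2)v(N,1)$.
These four values determine $v$, so $v_{a,b}=\nu_bV_n$ with $\nu,V\in\cR$ and $\nu_0=V_{N+1}=0$. In the same way $u_{a,b}=\mu_aU_n$. The non-vanishing follows from Lemma \ref{lem:irr}. From \eqref{eq:ext}, its mirror and (A3), we get
\begin{equation}\label{eq:uv}
\hat\nu\,\bV=\bal\bet,\qquad \hat\mu\,\bU=\bal\bth.
\end{equation}

\textit{Step 3: the coefficient $w$.} Consider the proper array with $\tau=1$ built on $\theta,\eta,U,V$. Denote its other sequences by $\tilde\mu,\tilde\nu,\tilde\alpha,\tilde\zeta$. By \eqref{eq:lin}, the sequence $w_{a,b}-\nu_bV_n\theta_{a-1}$ is recurrent for $0\leq a\leq N+2-b$. By (A3), so is $w_{a,b}-\tilde\mu_a\nu_bW_n$. The latter vanishes for $a=0$, $N+1-b$ and $N+2-b$. By (A1), it is zero when $2\leq b\leq N$. Likewise $w_{a,b}=\mu_a\tilde\nu_bW_n$ when $2\leq a\leq N$.

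Compare these formulas for $a,b\in\{2,3\}$, where $W_n\neq0$ by (A1). There is a number $\tau$ such that $\tilde\mu=\tau\mu$ and $\tilde\nu=\tau\nu$ at the indices $0,2,3$, hence everywhere. So $w_{a,b}=\tau\mu_a\nu_bW_n$, except possibly at $(1,1)$. The recurrence on the row $b=1$ gives this value too. This proves \eqref{eq:K} and the first two relations \eqref{eq:arr1}.

\textit{Step 4: the relation $\tau\bal=\bU\bV$.} By \eqref{eq:Kb}, $\pi_1$ lies in $\cH_1$. It vanishes at $(N,0)$, so $\pi_1=Y-\eta_0+\sigma(X-\theta_N)$ for some $\sigma$. Expand \eqref{eq:Kb} for $b=1$ and $1\leq a\leq N-1$ by means of \eqref{eq:K}. The coefficients of $\ph_{a,0}$ and $\ph_{a-1,0}$ give
\begin{align*}
\nu_1V_n&=-\sigma\big[U_n\nabla\mu_{a+1}-(\theta_a-\theta_N)\nabla\alpha_n\big],\\
\tau\nu_1W_n&=-\sigma\big[(\theta_a-\theta_N)U_{n-1}-(\theta_{a-1}-\theta_N)U_n\big].
\end{align*}
The first line shows that $\sigma\neq0$. The second line, compared with \eqref{eq:P2} for the array of Step 3, gives $\tau\nu_1=\sigma\nabla\tilde\zeta_1$. Multiply the first line by $\tau$ and compare it with \eqref{eq:P1} for that array. This gives $\tau\nabla\alpha_n=\nabla\tilde\alpha_n$ for $2\leq n\leq N$, which is the required relation. If $\tau\neq0$, we define $\zeta,\zeta'$ by \eqref{eq:arr2} and the proof is complete.

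\textit{Step 5: the case $\tau=0$.} Now $\bV\bth=\bU\bV=\bU\bet=0$, and the four factors are nonzero. Put $e_\pm=t-q^{\mp1}$. We may exchange $q$ with $q^{-1}$, rescale $\theta$ and $\eta$, and move constants between $\mu$ and $U$ and between $\nu$ and $V$. By (A2), we may thus assume that $\bth=\bU=e_+$ and $\bV=\bet=e_-$. By \eqref{eq:uv}, $\hat\mu-\bal\in\CC e_-$ and $\hat\nu-\bal\in\CC e_+$. Since $t$ and $e_+$ span $R$, there are numbers $s_0,\dots,s_4$ with
\[
\hat\mu=s_0t+s_1e_-+s_2e_+,\qquad \bal=s_0t+s_3e_-+s_2e_+,\qquad \hat\nu=s_0t+s_3e_-+s_4e_+.
\]
Keeping the linear polynomials $e_\pm$ fixed, consider the proper arrays with $\beta_\eps=\beta+\eps s_0$ and
\begin{equation}\label{eq:deform}
\tau_\eps=\eps,\quad \bth_\eps=e_++\eps s_1,\quad \bV_\eps=e_-+\eps s_2,\quad \bU_\eps=e_++\eps s_3,\quad \bet_\eps=e_-+\eps s_4.
\end{equation}
In the ring attached to $\beta_\eps$, one has $e_+e_-=\eps s_0t$. So the symbols given by \eqref{eq:arr1} tend to $\hat\mu,\hat\nu,\bal$. The right sides of \eqref{eq:arr2} are polynomial in $\eps$. They vanish at $\eps=0$, because $\bar e_\pm$ is a multiple of $e_\mp$ there. Hence $\zeta$ and $\zeta'$ converge too, and the limit is the required array.
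\end{proof}

\section{Leonard pairs and the second difference equation}\label{sec:Z}
\subsection{Two three-point operators}
Define
\begin{equation}
\begin{aligned}
Z_1\ph_{a,b}&=\zeta_b\,\ph_{a,b}+\nu_b(X-\theta_{N+1-b})\,\ph_{a,b-1},\\
Z_2\ph_{a,b}&=\zeta'_a\,\ph_{a,b}+\mu_a(Y-\eta_{N+1-a})\,\ph_{a-1,b}.
\end{aligned}
\end{equation}
These formulas and \eqref{eq:K} make sense on $\CC[X,Y]$ and preserve the span of the $\ph_{a,b}$ with $a+b>N$. So they pass to $\cV$. On leading forms,
\begin{equation}\label{eq:grZ}
Z_1X^aY^b=\zeta_bX^aY^b+\nu_bX^{a+1}Y^{b-1},\qquad Z_2X^aY^b=\zeta'_aX^aY^b+\mu_aX^{a-1}Y^{b+1}.
\end{equation}
Recall that two operators form a \textit{Leonard pair} if each is irreducible tridiagonal in an eigenbasis of the other. They then have no common invariant subspace except zero and the whole space.

\begin{prop}\label{prop:Z}
The operator $Z_1$ acts on $\cV_b$ as $\zeta_b$. It is symmetric, commutes with $X$ and $K$, and changes $y$ by at most one. The mirror statements hold for $Z_2$. The sequences $\zeta,\zeta'$ are injective on $\{0,\dots,N\}$, and $(Z_1,Z_2)$ is a Leonard pair on each $\cH_n$.
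\end{prop}
\begin{proof}
Clearly $Z_1$ commutes with $X$. Expand $[K,Z_1]\ph_{a,b}$. The coefficients of $\ph_{a,b-1}$, $\ph_{a-1,b-1}$, $\ph_{a,b-2}$ and $\ph_{a-1,b-2}$ vanish by \eqref{eq:P1}, \eqref{eq:P2}, \eqref{eq:P3} and \eqref{eq:P4} respectively. The other terms cancel directly.

The $\cV_b$ are irreducible and have distinct dimensions. By Schur's lemma, $Z_1$ is a scalar on $\cV_b$, and its triangular form shows that the scalar is $\zeta_b$. So $Z_1$ is symmetric. It maps functions supported on $y\geq b$ to functions supported on $y\geq b-1$. Being symmetric, it changes $y$ by at most one.

On $\cH_n$, the operator $Z_1$ is diagonalizable, and by \eqref{eq:grZ} it is bidiagonal with nonzero off-diagonal entries. So its eigenvalues $\zeta_0,\dots,\zeta_n$ are distinct and its eigenbasis is orthogonal. The first $b+1$ eigenvectors span the forms of degree at most $b$ in $Y$. For $b<n$, the operator $Z_2$ raises the degree in $Y$ from $b$ to exactly $b+1$. As $Z_2$ is symmetric, it is irreducible tridiagonal in this eigenbasis.
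\end{proof}

\subsection{Nine-point operators commuting with $K$}
We use the following result \cite[Theorem 3.2]{NT}. Let $(A,A^*)$ be a Leonard pair on a space of dimension at least three. Then $1,A,A^*,AA^*,A^*A$ form a basis of the operators which are tridiagonal in both eigenbases.

\begin{theo}\label{thm:heun}
The operators $Z_1Z_2$, $Z_2Z_1$, $Z_1$, $Z_2$, $K$, $1$ form a basis of the nine-point operators which commute with $K$.
\end{theo}
\begin{proof}
These six operators are nine-point and commute with $K$. They are independent, by the quoted result on $\cH_N$ and because $K$ is not scalar.

Let $S$ be nine-point and commute with $K$. The same is true of $S^\dagger$. Both preserve each $\cH_n$, and by \eqref{eq:supp} both act tridiagonally on the monomials $X^aY^b$. Hence $S$ is tridiagonal in the eigenbases of $Z_1$ and of $Z_2$. After subtracting a combination of our operators, we may assume that $S$ and $S^\dagger$ vanish on $\cH_N$.

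Let $S_+(a,b)$ be the coefficient of $\ph_{a+1,b-1}$ in $S\ph_{a,b}$. For $b\geq2$, the coefficient of $\ph_{a+1,b-2}$ in $[K,S]\ph_{a,b}=0$ gives $\nu_{b-1}S_+(a,b)=\nu_bS_+(a,b-1)$. Since $S_+(a,N-a)=0$, all the $S_+(a,b)$ vanish. The same holds for $S^\dagger$. So $S$ is diagonal in the eigenbasis of $Z_2$ on every $\cH_n$. By the mirror argument, it is also diagonal in the eigenbasis of $Z_1$. By irreducibility, $S$ is a scalar on every $\cH_n$.

Thus $S$ is a polynomial in $K$ of degree at most $N$. In the eigenbasis of $X$ on $\cV_0$, the matrix of $K$ is irreducible tridiagonal by Lemma \ref{lem:irr}, and the matrix of $S$ is tridiagonal. So this polynomial has degree at most one.
\end{proof}
In particular, the grid and the weight determine $K$ up to an affine transformation, and
\begin{equation}\label{eq:L}
L=h_1Z_1Z_2+h_2Z_2Z_1+h_3Z_1+h_4Z_2+h_5K+h_6.
\end{equation}
The adjoint $L^\dagger$ is obtained by exchanging $h_1$ and $h_2$.

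\section{Classification of the bispectral families}\label{sec:class}
\subsection{Consequences of the recurrence relations}
On leading forms, \eqref{eq:L} reads
\begin{gather}
LX^aY^b=f_a\nu_b\,X^{a+1}Y^{b-1}+L_0(a,b)\,X^aY^b+g_b\mu_a\,X^{a-1}Y^{b+1},\\
f_a=h_1\zeta'_a+h_2\zeta'_{a+1}+h_3,\qquad g_b=h_1\zeta_{b+1}+h_2\zeta_b+h_4,
\end{gather}
where $L_0$ is recurrent in each variable. For $\kappa\neq0$, put
\[
r_b=\zeta_b+\kappa\nu_b,\qquad r'_a=\zeta'_a+\kappa^{-1}\mu_a.
\]
The linear form $X^aY^b\mapsto\kappa^a$ sends $Z_1X^aY^b$ to $r_b\kappa^a$ and $Z_2X^aY^b$ to $r'_a\kappa^a$. It cannot be a common left eigenvector of the Leonard pair on $\cH_N$. This and \eqref{eq:zz} give
\begin{equation}\label{eq:rr}
(\hat r,\hat r')\neq(0,0),\qquad \kappa\,\hat r'\,\overline{\hat\zeta}=\hat\mu\,\overline{\hat r}.
\end{equation}
Let $\ell$ and $\ell^\dagger$ be the leading forms of $P_{1,0}$ and $P^\dagger_{1,0}$, taken up to a factor.

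\begin{lemm}\label{lem:ell}
The sequence $\xi$ is recurrent. If $\ell=X$ then $g=0$, and if $\ell=Y$ then $f=0$. If $\ell=X-\kappa Y$ with $\kappa\neq0$, then for all $a,b\in\ZZ$
\begin{equation}\label{eq:star}
h_1(\zeta'_ar_b+\kappa^{-1}\mu_ar_{b+1})+h_2(\zeta_br'_a+\kappa\nu_br'_{a+1})+h_3r_b+h_4r'_a=\xi_n-h_5\alpha_n-h_6.
\end{equation}
\end{lemm}
\begin{proof}
By (R), the product of $P_{1,0}$ with a monomial of degree $n-1$ involves only indices $k\leq n-1$. Comparing dimensions, the leading forms of $P_{n,0},\dots,P_{n,n-1}$ span the forms of degree $n$ divisible by $\ell$. Hence evaluation at a nonzero zero of $\ell$ is a left eigenvector of $L$ on $\cH_n$, with eigenvalue $\xi_n$.

For $\ell=X$, this gives $g=0$ and $\xi_n=L_0(0,n)$. The case $\ell=Y$ is its mirror. Otherwise it gives \eqref{eq:star} on $\Delta$, and setting $b=0$ shows that $\xi$ is recurrent. Both sides of \eqref{eq:star} are then recurrent in each variable, so they agree on $\ZZ^2$.
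\end{proof}

\begin{lemm}\label{lem:f}
Each of $f$ and $g$ is a multiple of $1$, $q^a$ or $q^{-a}$ if $q\neq\pm1$. Each is constant if $q=1$, and $2$-periodic if $q=-1$. The same holds after exchanging $h_1$ and $h_2$.
\end{lemm}
\begin{proof}
By (R) and Lemma \ref{lem:ell}, relation \eqref{eq:TD} holds for the pair $(L,X)$. Apply it to $X^aY^3$ for $0\leq a\leq3$, which is possible since $N\geq7$. The coefficient of $X^{a+4}$, divided by $\nu_1\nu_2\nu_3$, gives
\[
f_{a+1}f_{a+2}f_{a+3}-Bf_af_{a+2}f_{a+3}+Bf_af_{a+1}f_{a+3}-f_af_{a+1}f_{a+2}=0.
\]
Since $\partial f=0$ and $B\neq0$, this is equivalent to
\begin{equation}\label{eq:cubic}
(f_{a+2}-f_{a+1})(f_{a+1}f_{a+2}-f_af_{a+3})=0,\qquad 0\leq a\leq3.
\end{equation}
Lemma \ref{lem:cubic} gives the claim for $f$. The claim for $g$ is its mirror, and the last claim comes from the dual family.
\end{proof}

\subsection{The second operator for $q\neq1$}
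For $q\neq1$, every $s\in\cR$ is uniquely the sum of a constant $s^\circ$ and a solution of $s_{n+1}+s_{n-1}=\beta s_n$. In this subsection and the next, we add constants to $Z_1$ and $Z_2$ so that $\zeta^\circ=\zeta'^\circ=0$. The formulas of the previous subsection remain valid.

\begin{prop}\label{prop:q}
Let $q\neq1$. Up to an affine transformation, $L=M+hK$, where $M$ is one of
\begin{equation}\label{eq:M}
Z_1,\qquad Z_2,\qquad Z_1Z_2-qZ_2Z_1,\qquad Z_1Z_2-q^{-1}Z_2Z_1.
\end{equation}
For each choice of $M$, the number $h$ is given by a function of the array which is continuous near the given array. It is zero for $M=Z_1$ and $M=Z_2$.
\end{prop}
\begin{proof}
Whenever $f\neq0$ and $g\neq0$, relation \eqref{eq:star} holds. The constant part of its right side, as a sequence in $a$, does not depend on $b$. Taking the constant part of the left side, and then doing the same with $a$ and $b$ exchanged, we obtain
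\begin{equation}\label{eq:AB}
\big(h_3+\kappa^{-1}\mu^\circ(h_1t+h_2)\big)\hat r=0,\qquad \big(h_4+\kappa\nu^\circ(h_1+h_2t)\big)\hat r'=0.
\end{equation}
Note also that $\hat f=(h_1+h_2t)\hat\zeta'$ and $\hat g=(h_1t+h_2)\hat\zeta$. The elements $h_1+h_2t$ and $h_1t+h_2$ are either both units or both non-units.

\textit{Case 1: $h_1=h_2=0$.} Suppose that $h_3h_4\neq0$. Then \eqref{eq:star} gives $h_3\nabla r_b=h_4\nabla r'_a$ for all $a,b$. So $r$ and $r'$ are arithmetic progressions. As they are recurrent and $q\neq1$, they are constant, which contradicts \eqref{eq:rr}. Since $L$ is not scalar on $\cH_1$, exactly one of $h_3,h_4$ is nonzero.

\textit{Case 2: $(h_1,h_2)\neq(0,0)$ and $q\neq\pm1$.} The constant part of $f$ is $h_3$. If $h_3\neq0$, Lemma \ref{lem:f} gives $(h_1+h_2t)\hat\zeta'=(h_2+h_1t)\hat\zeta'=0$. Evaluate at a point $t=q^{\pm1}$ where $\hat\zeta'\neq0$. This forces $h_1=h_2=0$, a contradiction. Hence $h_3=0$, and likewise $h_4=0$.

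Suppose that $h_1+h_2t$ is a unit. Then $f,g\neq0$, and $\hat\zeta,\hat\zeta'$ are non-units by Lemma \ref{lem:f}. By \eqref{eq:zz}, one of $\hat\mu,\hat\nu$ is a non-unit, say $\hat\mu$. Then $\mu_a$ is a nonzero multiple of $q^{\pm a}-1$, so $\mu^\circ\neq0$ and \eqref{eq:AB} gives $\hat r=0$. Now $\hat\nu=-\hat\zeta/\kappa$ is a non-unit, so in the same way $\hat r'=0$. This contradicts \eqref{eq:rr}. Therefore $h_1+h_2q^{\pm1}=0$ for one of the signs.

\textit{Case 3: $(h_1,h_2)\neq(0,0)$ and $q=-1$.} The sequences $\zeta,\zeta'$ are not $2$-periodic, so their symbols are units and $f,g\neq0$. By Lemma \ref{lem:f}, $h_1+h_2t$ is a non-unit. Thus $h_1=h_2$, and $h_1t+h_2$ is nilpotent. If $h_3\neq0$, then \eqref{eq:AB} gives $\hat r=0$. The second relation \eqref{eq:rr} then gives $\hat r'=0$, which contradicts the first. Hence $h_3=0$, and likewise $h_4=0$.

It remains to find $h$. By \eqref{eq:trace}, $\xi_n=m_n+h(\alpha_n+n\nabla\alpha_n)$, where $m_n$ is computed from \eqref{eq:grZ} and depends continuously on $q$ and the array. Since $\xi$ and $\alpha$ are recurrent,
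\[
\partial m_n+h\,\partial(n\nabla\alpha_n)=0,\qquad n=0,1.
\]
If $E$ denotes the shift, then $\partial(n\nabla\alpha_n)=E(E-1)(2E-\beta)\nabla\alpha_n$. We have $(t-1)(2t-\beta)\hat\alpha\neq0$: the first two factors are units for $q\neq\pm1$, and $t-1$ and $\hat\alpha$ are units for $q=-1$. So $\partial(n\nabla\alpha_n)$ is a nonzero solution of a second order recurrence, and it is nonzero at $n=0$ or $n=1$. This determines $h$ continuously. For $M=Z_1$ or $Z_2$, the sequence $m$ is $\zeta$ or $\zeta'$, so $h=0$.
\end{proof}

\subsection{Identification with the polynomials of $q$-Racah type}
\begin{prop}\label{prop:gen}
There is a dense set of arrays for which the four operators of Proposition \ref{prop:q} are the operators $L$ of the families $T$, $T'$ and, in some order, $G$ and $G^\dagger$.
\end{prop}
\begin{proof}
Take the array of the family $T$ with generic parameters. It is proper, because $\bth$ is a unit. Since $T_{n,k}\in\cV_k$, the operator $L$ is a polynomial in $Z_1$ of degree at most $N$. It is tridiagonal in the eigenbasis of $Z_2$ on $\cH_N$, so it is an affine function of $Z_1$. In the same way, $T'$ corresponds to $Z_2$.

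For a unit $s\in R$, put $[s]=s(q)/s(q^{-1})$. Up to powers of $q$, \eqref{eq:spectra} gives
\[
[\bth]=c_2c_4,\qquad [\bet]=c_0c_3,\qquad [\bal]=(c_2c_3)^{-1},\qquad [\hat\zeta]=c_0c_1.
\]
Then \eqref{eq:arr1} and \eqref{eq:arr2} give $[\bU]=c_3^{-1}$, $[\bV]=c_2^{-1}$ and $[\hat\zeta']=c_1c_4$, again up to powers of $q$. So $q,[\bth],[\bet],[\bU],[\bV]$ take all generic values. The remaining data of a proper array are scalar factors and additive constants. These only change $X,Y,K,Z_1,Z_2$ by affine transformations. This proves the density.

The family $G$ has the same operator $K$, and $[\hat\xi]=c_0c_4$ up to a power of $q$. This differs from $[\hat\zeta]$ and $[\hat\zeta']$. By Proposition \ref{prop:q}, $G$ corresponds to one of the two $q$-commutators in \eqref{eq:M}. Taking adjoints, $G^\dagger$ corresponds to the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q\neq1$]
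Approximate the array of the family by arrays from Proposition \ref{prop:gen}, and keep the same choice in \eqref{eq:M}. Then $\theta,\eta,\alpha,K,M$ and $h$ converge.
\end{proof}

We call an array \textit{generic} if it is as in Proposition \ref{prop:gen}, all its symbols are units and $\mu^\circ\nu^\circ\neq0$. Generic arrays are dense. For such an array and $M=Z_1Z_2-qZ_2Z_1$, relations \eqref{eq:AB} give $\ell=X-\kappa Y$ with
\begin{equation}\label{eq:kappa}
\hat r(q^{-1})=\hat r'(q)=0,\qquad\text{hence}\qquad \kappa=q^{N+1}\,\frac{\bth(q)}{\bet(q^{-1})}.
\end{equation}
The same formulas with $q$ replaced by $q^{-1}$ give $\ell^\dagger=X-\kappa^\dagger Y$.

\subsection{The second operator for $q=1$}\label{ssec:one}
Let $q=1$, and return to the normalization $\zeta_0=\zeta'_0=0$.

\begin{lemm}\label{lem:one}
One has $h_1=-h_2$, and $h_1=h_2=0$ if $\hat\zeta$ or $\hat\zeta'$ is a unit. The family is determined by its array and by $(\ell,\ell^\dagger)$. If a sequence of generic Griffiths families has arrays and pairs $(\ell,\ell^\dagger)$ converging to those of the family, then the family is a limit of Griffiths families.
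\end{lemm}
\begin{proof}
By Lemma \ref{lem:f}, $(h_1+h_2t)\hat\zeta'=(h_1t+h_2)\hat\zeta=0$. This gives the first claim. Thus $L$ lies in
\[
\mathfrak g=\spn\{1,\,K,\,Z_1,\,Z_2,\,[Z_1,Z_2]\}.
\]
On $\cH_1$, the operators $Z_1,Z_2$ are symmetric and do not commute. So $1,Z_1,Z_2,[Z_1,Z_2]$ are independent there, and an element of $\mathfrak g$ is determined by its restriction to $\cH_0\oplus\cH_1$. Suppose that $S\in\mathfrak g$ satisfies
\begin{equation}\label{eq:S}
S1=0,\qquad S\ell=0,\qquad S^\dagger\ell^\dagger=0
\end{equation}
on leading forms. Then $S$ kills $P_{0,0}$ and $P_{1,0}$, and maps $\cH_1$ into the line orthogonal to $P^\dagger_{1,0}$, which is $\CC P_{1,1}$. So $S$ is a multiple of $L-\xi_0$. This proves the second claim.

For the third claim, normalize the operators $L$ of the Griffiths families so that $\xi_0=0$ and the vector $(h_1,\dots,h_6)$ has norm one. A subsequence converges to an operator $S$ of the form \eqref{eq:L}. It is nonzero by Theorem \ref{thm:heun}. Relations \eqref{eq:cubic} and \eqref{eq:S} pass to the limit. The former shows as above that $S\in\mathfrak g$. Hence $S$ is a nonzero multiple of $L-\xi_0$.
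\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q=1$]
\textit{Case 1: $\hat\zeta$ or $\hat\zeta'$ is a unit.} Then $h_1=h_2=0$, so $L^\dagger=L$ and $\ell^\dagger=\ell$. If $\ell=X$, then $S=Z_1$ satisfies \eqref{eq:S}. So $L$ is an affine function of $Z_1$, and the family is a limit of families $T$. If $\ell=Y$, it is a limit of families $T'$.

Let $\ell=X-\kappa Y$ with $\kappa\neq0$. By \eqref{eq:star}, $h_3\nabla r_b=h_4\nabla r'_a$ for all $a,b$, and $(h_3,h_4)\neq(0,0)$. If $h_3h_4\neq0$, both $r$ and $r'$ are arithmetic progressions. Otherwise one of $\hat r,\hat r'$ is zero, and the other is a non-unit by \eqref{eq:rr}. In all cases,
\begin{equation}\label{eq:lim}
\hat\zeta(1)+\kappa\hat\nu(1)=0,\qquad \kappa\hat\zeta'(1)+\hat\mu(1)=0.
\end{equation}
As $\hat\zeta(1)$ and $\hat\zeta'(1)$ are not both zero, this system has only one solution in $\mathbb P^1$. Approximate the array by generic arrays. By \eqref{eq:kappa}, every limit point in $\mathbb P^1$ of their numbers $\kappa$ or $\kappa^\dagger$ solves \eqref{eq:lim}. So Lemma \ref{lem:one} applies.

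\textit{Case 2: $\hat\zeta$ and $\hat\zeta'$ are multiples of $e=t-1$.} By \eqref{eq:zz}, $\hat\mu\,\overline{\hat\nu}=0$, so $\hat\mu$ and $\hat\nu$ are multiples of $e$ too. We claim that $\tau=0$. Otherwise $\bU\bV\neq0$, so $\bU$ or $\bV$ is a unit. By \eqref{eq:arr1} and \eqref{eq:arr2}, $\bth$ and $\bet$ are then multiples of $e$. Choosing $\kappa$ with $\kappa\bet=t^{-N-1}\overline{\bth}$ gives $\hat r=\hat r'=0$, which contradicts \eqref{eq:rr}.

As in Step 5 of Theorem \ref{thm:K}, we may now assume that $\bth=\bet=\bU=\bV=e$. By \eqref{eq:uv}, $\bal\in\CC e$. Choose $s_1,\dots,s_4$ with
\[
\hat\mu=(s_1+s_2)e,\qquad \bal=(s_2+s_3)e,\qquad \hat\nu=(s_3+s_4)e.
\]
The number $s_4$ is free, and $d=s_1+s_4$ does not depend on it. Use the proper arrays \eqref{eq:deform} with $e_\pm=e$ and $q_\eps=1+\eps\sigma$, where $\sigma\neq0$ is arbitrary. Since $\beta_\eps=2+O(\eps^2)$, they converge, and the limit has $\hat\zeta=(s_3-s_1)e$ and $\hat\zeta'=(s_2-s_4)e$. This limit is our array, because \eqref{eq:P1} and its mirror determine $\zeta,\zeta'$ from the other data.

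At $\kappa=-1$, one finds $\hat r=\hat r'=-de$. So $d\neq0$ by \eqref{eq:rr}. Along the deformation, the numbers given by \eqref{eq:kappa} satisfy
\[
\frac1{1+\kappa}\longrightarrow\frac{s_4-\sigma}{d},\qquad \frac1{1+\kappa^\dagger}\longrightarrow\frac{s_4+\sigma}{d}.
\]
The arrays may be replaced by nearby generic ones without changing these limits. As $s_4$ and $\sigma$ vary, the limits fill a dense subset of $\mathbb P^1\times\mathbb P^1$. The set of attainable limits is closed. Hence every pair $(\ell,\ell^\dagger)$ is attained, and Lemma \ref{lem:one} applies.
\end{proof}

\begin{rema}
The proof also counts the bispectral families on a given grid with a given weight. There are at most four if $q\neq\pm1$. There are at most three, all mutually orthogonal, if $q=-1$, which is the Bannai--Ito case (compare \cite{LV}). The same holds for $q=1$ outside Case 2. In Case 2, the sequences $\theta,\eta,\alpha$ are arithmetic progressions and $(\ell,\ell^\dagger)$ provides at most two further parameters. This is the Krawtchouk case, which contains the original polynomials of \cite{Griff}.
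\end{rema}

\subsection{Mutual orthogonality}
\begin{coro}\label{cor:orth}
Let $q\neq\pm1$. The polynomials of a bispectral family are mutually orthogonal for some nowhere vanishing weight if and only if $L$ is an affine function of $Z_1$ or of $Z_2$. In that case the family is a limit of Tratnik families, and one of its recurrence relations leaves $k$ fixed.
\end{coro}
\begin{proof}
Both $K$ and $L$ are symmetric for such a weight. The weight is then a left eigenvector of $K$ for the simple eigenvalue $\alpha_0$, so it is proportional to $\rho$. Mutual orthogonality is therefore equivalent to $L^\dagger=L$. By Theorem \ref{thm:heun}, this means $h_1=h_2$, which excludes exactly the two $q$-commutators in \eqref{eq:M}. Finally, $Z_1$ commutes with $X$ and $Z_2$ commutes with $Y$.
\end{proof}

\begin{coro}\label{cor:nogo}
Suppose that a bispectral family has $q=1$ and that both of its recurrence relations change $k$. Then it is not a limit of mutually orthogonal bispectral families with $q\neq1$. This applies to the Griffiths polynomials of Racah type \cite{icosi,GriffithR} with generic parameters.
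\end{coro}
\begin{proof}
The number $\beta$ depends continuously on the grid, so such families eventually have $q\neq\pm1$. By Corollary \ref{cor:orth}, their operator $L$ commutes with $X$ or with $Y$. This passes to the limit.
\end{proof}

\begin{rema}
The orthogonality noted in \cite{CFGR} for $c_2=c_3$ and $c_0=c_4$ pairs the point $(x,y)$ with the point $(y,x)$. It is not given by a weight on the grid, so it is consistent with Corollary \ref{cor:orth}.
\end{rema}

\section{Outlook}\label{sec:out}
The polynomials of \cite{GR} and \cite{CFGR} occupy the whole top level of the class defined by their bispectral relations. No family in this class has more parameters. By \cite{CFGR}, the top families come from representations of the rank two Askey--Wilson algebra, so the bispectral operators of every family are limits of operators from such representations.

The theorem has definite limits. It says nothing for $N\leq6$, where the relation \eqref{eq:cubic} is available at too few points, nor for weights which are not regular. It also requires each of the four eigenvalues to depend on a single index. The polynomials of van Diejen and Stokman \cite{vDS} do not have this property, and it is not required of the rank two Leonard pairs of \cite{IT,CZ}. These are therefore not classified here.

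In more than two variables, it would be natural to look for an analogue of Theorem \ref{thm:heun} on the grid of \cite{GR}. It would also be interesting to decide which arrays come from association schemes.

\appendix
\section{Recurrent sequences}\label{app:rec}
A basis of $\cR$ is $\{1,q^n,q^{-n}\}$ if $q\neq\pm1$, $\{1,n,n^2\}$ if $q=1$, and $\{1,(-1)^n,n(-1)^n\}$ if $q=-1$. We assume that $q=\pm1$ or that $q^m\neq1$ for $1\leq m\leq N$.

\paragraph{(A1) Interpolation.}
Suppose that $s\in\cR$ vanishes at three distinct integers whose differences are at most $N$, and which do not all have the same parity. Then $s=0$. This is read off from the three bases.

\paragraph{(A2) Symbols.}
The sequences $s_{n+1}$ and $s_{-n}$ have symbols $t\hat s$ and $t\,\overline{\hat s}$. The non-units of $R$ are the scalar multiples of $e_\pm=t-q^{\mp1}$, and the annihilator of $e_\pm$ is $\CC e_\mp$. Explicitly, the symbol of
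\begin{itemize}
\item $q^{\pm n}$ is $(q^{\pm1}-1)e_\pm$, for $q\neq\pm1$;
\item $An^2+Cn$ is $2A+(A+C)(t-1)$, for $q=1$;
\item $(-1)^n(An+C)$ is $2A-(A+2C)(t+1)$, for $q=-1$.
\end{itemize}
So $\hat s$ is a non-unit exactly when $s$ is, respectively, of the form $A+Cq^{\pm n}$, an arithmetic progression, or $2$-periodic.

\paragraph{(A3) Products.}
The products of two elements of $\cR$ span the solution space of a recurrence of order five. An element of this space with five consecutive zeros is therefore zero. Moreover,
\[
\sum_ir^{(i)}s^{(i)}\in\cR\quad\Longleftrightarrow\quad\sum_i\hat r^{(i)}\hat s^{(i)}=0.
\]
Indeed, by (A2), the right side says that the coefficients of $q^{2n},q^{-2n}$ vanish if $q\neq\pm1$, those of $n^4,n^3$ if $q=1$, and those of $n^2,n$ if $q=-1$.

\paragraph{(A4) Tridiagonal relation \cite{Ter}.}
For $s\in\cR$, the numbers $\gamma=s_{n-1}-\beta s_n+s_{n+1}$ and $\delta=s_n^2-\beta s_ns_{n+1}+s_{n+1}^2-\gamma(s_n+s_{n+1})$ do not depend on $n$. The polynomial
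\[
\Psi(z,z')=(z-z')\big(z^2-\beta zz'+z'^2-\gamma(z+z')-\delta\big)
\]
satisfies $\Psi(z,s_n)=(z-s_{n-1})(z-s_n)(z-s_{n+1})$. Let $A$ be diagonalizable with eigenvalues $s_n$, and let $S$ change $n$ by at most one. Substituting left and right multiplication by $A$ for $z$ and $z'$, we obtain the relation for the pair $(A,S)$:
\begin{equation}\label{eq:TD}
A^3S-BA^2SA+BASA^2-SA^3=\gamma[A^2,S]+\delta[A,S].
\end{equation}
Newton interpolation in $z'$ at $s_a,s_{a+1},s_{a+2}$ gives
\begin{equation}\label{eq:newton}
\begin{aligned}
\Psi(z,z')={}&(z-s_{a-1})(z-s_a)(z-s_{a+1})-B(z-s_a)(z-s_{a+1})(z'-s_a)\\
&+B(z-s_{a+1})(z'-s_a)(z'-s_{a+1})-(z'-s_a)(z'-s_{a+1})(z'-s_{a+2}).
\end{aligned}
\end{equation}
By continuity, this remains true when some of the nodes coincide.

\begin{lemm}\label{lem:cubic}
Let $f\in\cR$ satisfy \eqref{eq:cubic}. Then $f$ is constant, or $q\neq\pm1$ and $f_a=Cq^{\pm a}$, or $q=-1$ and $f$ is $2$-periodic.
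\end{lemm}
\begin{proof}
Assume that $f$ is not constant. Then $\nabla f$ has at most one zero among four consecutive integers. For $q\neq\pm1$, two zeros would give $q^{2j}=1$ with $1\leq j\leq3$. For $q=\pm1$, the sequence $q^a\nabla f_a$ is a nonzero polynomial of degree at most one. So $D_a=f_{a+1}f_{a+2}-f_af_{a+3}$ vanishes at three of the points $0,1,2,3$. It is recurrent by (A3), hence zero by (A1).

Let $q\neq\pm1$ and $f_a=A+C_+q^a+C_-q^{-a}$. The coefficients of $q^a$, $q^{-a}$ and $1$ in $D$ are nonzero multiples of $AC_+$, $AC_-$ and $C_+C_-$. So only one of $A,C_+,C_-$ is nonzero. For $q=1$, the rational function $f_{a+1}/f_a$ is $2$-periodic, hence equal to $1$, a contradiction. For $q=-1$ and $f_a=A+(-1)^a(Ca+C')$, the constant part of $D$ is $-2C^2$, so $C=0$.
\end{proof}

\section{Identities for parameter arrays}\label{app:id}
We prove Lemma \ref{lem:id}. By continuity, we may assume that the array is proper, that $q$ is generic and that the symbols are units. Identify $R$ with $\CC^2$ by $s\mapsto(s(q),s(q^{-1}))$, fix a logarithm of $q$, and write $t^z=(q^z,q^{-z})$. Each identity is homogeneous in $\tau$, $\bth$, $\bU$ and $\bV$. So we may take $\tau=1$, $\bth=t^{\mathsf p}$, $\bU=t^{\mathsf u}$ and $\bV=t^{\mathsf v}$.

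Put $\{z\}=q^{z/2}-q^{-z/2}$ and $D=\{1\}\{2\}$. A sequence with symbol $t^z$ satisfies
$D(s_i-s_k)=\{i-k\}\{i+k+2z-1\}$.
With $m=n-N-1$ and $A=2a+2\mathsf p$, this gives
\begin{gather*}
D(\theta_{a-i}-\theta_{j+k})=\{m-i-k\}\{A-m+1-i+k\},\qquad DW_n=\{m\}\{m-1\},\\
DU_n=\{m\}\{m+2\mathsf u-1\},\qquad DV_n=\{m\}\{m+2\mathsf v-1\},\qquad D\nabla\mu_{a+1}=\{1\}\{A+2\mathsf v\},\\
D\nabla\alpha_n=\{1\}\{2m+2\mathsf u+2\mathsf v-2\},\qquad D\nabla\zeta_b=-\{1\}\{2m-A+2\mathsf u-2\}.
\end{gather*}
Identity \eqref{eq:P4} is now immediate. After removing common factors, \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P3} become
\begin{gather*}
\{A+2\mathsf v\}\{m+2\mathsf u-1\}-\{A-m+1\}\{2m+2\mathsf u+2\mathsf v-2\}=\{2m-A+2\mathsf u-2\}\{m+2\mathsf v-1\},\\
\{A-m+1\}\{m+2\mathsf u-2\}-\{A-m\}\{m+2\mathsf u-1\}=\{1\}\{2m-A+2\mathsf u-2\},\\
\{1\}\{A+2\mathsf v\}+\{A-m+1\}\{m+2\mathsf v-2\}=\{A-m+2\}\{m+2\mathsf v-1\}.
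\end{gather*}
Each of these follows from $\{z\}\{z'\}=C(z+z')-C(z-z')$, where $C(z)=q^{z/2}+q^{-z/2}$. \qed

\end{document}
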